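\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{hypothesis}[lemma]{Hypothesis}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\tw}{\mathsf{tw}}
\newcommand{\pw}{\mathsf{pw}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spar}[1]{s^{\mathsf p}_{#1}}
\newcommand{\Ap}{\mathbb A_{\mathsf p}}
\newcommand{\T}{\mathcal T}
\newcommand{\dd}{\mathbf d}
\newcommand{\MinDS}{$(\sigma,\rho)$-\textnormal{\textsc{MinDomSet}}}
\newcommand{\ParDS}{$(\sigma,\rho)$-\textnormal{\textsc{MinParDomSet}}}

\title{One Gadget Suffices: Short Proofs of the Tight Bounds for Partial Generalized Dominating Set on Bounded-Treewidth Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

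\begin{document}
\maketitle

\begin{abstract}
Fix sets $\sigma,\rho$ of non-negative integers. A vertex set $S$ \emph{violates} a vertex $v$ if
\begin{itemize}
\item[(1)] $v\in S$ and $|N(v)\cap S|\notin\sigma$, or
\item[(2)] $v\notin S$ and $|N(v)\cap S|\notin\rho$.
\end{itemize}
The problem \ParDS{} asks for a set of at most $k$ vertices that violates at most $\ell$ vertices. Assuming the Primal Pathwidth Strong Exponential Time Hypothesis, Greilhuber and Marx [\emph{ESA} 2026] determined the optimal base $c$ of a $c^{\tw}\cdot n^{O(1)}$ time algorithm for all nonempty finite or simple cofinite $\sigma$ and $\rho$. Their lower bound uses two chains of reductions, each with its own intermediate problem and gadgets.

We give a short, self-contained proof. The lower bound is one reduction from $3$-SAT, the same for all $\sigma$ and $\rho$, and its constraints are all enforced by one gadget, a large class of twins. The algorithm needs no fast convolution. One further lemma gives the tight lower bound for the nonpartial problem in all cases.
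\end{abstract}

\section{Introduction}

Dynamic programming on a tree decomposition of width $\tw$ solves many hard graph problems in time $c^{\tw}\cdot|G|^{O(1)}$, and for a growing list of them the best base $c$ is known. For \textsc{Dominating Set}, base $3$ is achievable~\cite{RBR}, and Lokshtanov, Marx, and Saurabh~\cite{LMS} showed that a smaller base would refute the Strong Exponential Time Hypothesis (SETH). Lampis~\cite{Lampis} proposed to derive such bounds from the following consequence of the SETH. It refers to the \emph{primal graph} of a formula, in which two variables are adjacent if they share a clause.

\begin{hypothesis}[PWSETH~\cite{Lampis}]
There is no $\delta>0$ such that $3$-SAT can be decided in time $(2-\delta)^{\pw}\cdot|\varphi|^{O(1)}$, given the formula $\varphi$ and a path decomposition of its primal graph of width $\pw$.
\end{hypothesis}

\paragraph{Domination-like Problems.}
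In Telle's framework~\cite{Telle}, a problem is described by two sets $\sigma,\rho\subseteq\mathbb Z_{\ge0}$. Let $S$ be a set of \emph{selected} vertices of a graph. A selected vertex $v$ is \emph{satisfied} if $|N(v)\cap S|\in\sigma$, and an unselected one if $|N(v)\cap S|\in\rho$. All other vertices are \emph{violated}. The problem \MinDS{} asks for a set of size at most $k$ that violates no vertex.

Throughout the paper, $\sigma$ and $\rho$ are fixed and nonempty, and each is finite or \emph{simple cofinite}, that is, of the form $\mathbb Z_{\ge c}$.

\begin{definition}[Constants]
For $\tau\in\{\sigma,\rho\}$, put $s_\tau=\max\tau$ and $\spar\tau=s_\tau+1$ if $\tau$ is finite, and $s_\tau=\spar\tau=\min\tau$ otherwise. Let $\mu$ be the greatest common divisor of all differences $x-x'$ with $x,x'\in\sigma$ or $x,x'\in\rho$, where $\mu=0$ if both sets are singletons. Put
\[
b_{\sigma,\rho}=\begin{cases}
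s_\sigma+s_\rho+2&\text{if }\mu=1,\\
s_\sigma+2&\text{if $\mu=2$ and $s_\sigma=s_\rho$ is even},\\
\max(s_\sigma,s_\rho)+1&\text{otherwise.}
\end{cases}
\]
\end{definition}

In the terminology of~\cite{FockeI,GM}, the pair $(\sigma,\rho)$ is \emph{$m$-structured} exactly when $m$ divides $\mu$. The algorithms of van Rooij~\cite{Rooij} and Focke et al.~\cite{FockeI} solve \MinDS{} in time $b_{\sigma,\rho}^{\tw}\cdot|G|^{O(1)}$ on a given decomposition. For two finite sets, the matching lower bound is due to Focke et al.~\cite{FockeII} under the SETH and to Schepper~\cite{Schepper} under the PWSETH. Greilhuber and Marx~\cite{GM} added the remaining cases.

\begin{maintheorem}[\cite{FockeII,Schepper,GM}]\label{thm:nonpartial}
Let $0\notin\rho$ and $\eps>0$. If the PWSETH holds, then \MinDS{} cannot be solved in time $(b_{\sigma,\rho}-\eps)^{\pw}\cdot|G|^{O(1)}$, even if a path decomposition of width $\pw$ is given.
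\end{maintheorem}

\paragraph{Partial Optimization Problems.}
A partial problem tolerates a prescribed number of unmet constraints. The main subject of~\cite{GM} is the following problem of this kind.

\begin{center}
\fbox{\parbox{0.92\linewidth}{\ParDS\\[2pt]
\emph{Input:} A graph $G$ and integers $k,\ell$.\\
\emph{Question:} Does some set of at most $k$ vertices violate at most $\ell$ vertices of $G$?}}
\end{center}

Greilhuber and Marx determined its complexity exactly. If $0\in\rho$, the empty set violates nothing, so this case is excluded from the lower bound.

\begin{maintheorem}[\cite{GM}]\label{thm:algorithm}
Given $G$ and a tree decomposition of width $\tw$, one can find all pairs $(k,\ell)$ such that some set of exactly $k$ vertices violates exactly $\ell$ vertices in time $(\spar\sigma+\spar\rho+2)^{\tw}\cdot|G|^{O(1)}$.
\end{maintheorem}

\begin{maintheorem}[\cite{GM}]\label{thm:partial}
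Let $0\notin\rho$ and $\eps>0$. If the PWSETH holds, then \ParDS{} cannot be solved in time $(\spar\sigma+\spar\rho+2-\eps)^{\pw}\cdot|G|^{O(1)}$, even if a path decomposition of width $\pw$ is given.
\end{maintheorem}

So, under the PWSETH and for $0\notin\rho$, the partial problem has a larger optimal base than the nonpartial one precisely when $\sigma$ or $\rho$ is finite.

\paragraph{Our Contribution.}
We give a simpler proof of Main Theorem~\ref{thm:partial}, the central result of~\cite{GM}. It is contained in Sections~\ref{sec:intermediate} and~\ref{sec:gadgets}. We also give short proofs of Main Theorem~\ref{thm:algorithm} in Section~\ref{sec:algorithm} and of Main Theorem~\ref{thm:nonpartial} in Section~\ref{sec:nonpartial}. The proofs cite nothing beyond two textbook facts on tree decompositions. Table~\ref{tab} compares them with~\cite{GM}, which contains the only earlier proof of Main Theorem~\ref{thm:partial} that we know of.

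\begin{table}[ht]
\centering\small
\begin{tabular}{p{0.19\linewidth}|p{0.44\linewidth}|p{0.27\linewidth}}
 & Greilhuber and Marx & This paper\\ \hline\hline
Starting point & Lampis's theorem on CSPs & $3$-SAT\\ \hline
Reductions & separate chains for finite and cofinite $\rho$ & one for all $\sigma,\rho$\\ \hline
Side constraints & general relations, then a simplification step (from~\cite{FockeII} for finite $\rho$) & one kind, realized directly\\ \hline
Gadgets & tremendous gadgets (five cases), robust and fragile realizations & twins\\ \hline
Join nodes & fast convolution from~\cite{Rooij} & entrywise product\\ \hline
Nonpartial bound & two manager constructions, and \cite{Schepper} for finite $\rho$ & one further lemma\\ \hline
\end{tabular}
\caption{The ingredients of the two sets of proofs.}\label{tab}
\end{table}

\section{Technical Overview}

\subsection{The Algorithm}
We write the weight of a vertex, as a function of its number of selected neighbors, as a short sum of exponentials. The error is a multiple of a formal variable and is discarded at the end. An exponential factors over the incident edges, so join nodes need no convolution. Changing the states to simplify joins goes back to van Rooij, Bodlaender, and Rossmanith~\cite{RBR}, and Brand et al.~\cite{BCLP} treat such changes as tensor decompositions. The formal error variable is the border rank device of Bini~\cite{Bini}.

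\subsection{The Lower Bound}
Each clause chooses one of constantly many partial assignments by selecting a block of vertices, called a \emph{layer}. Clauses are linked by groups of \emph{state vertices}. A group has the least possible number of violated vertices exactly when the choices at its two ends agree.

\paragraph{What makes the proof short.}
All side constraints that we need have the form ``select one of these disjoint sets entirely''. The intended solution selects one set and avoids the others, so it meets every transversal of the sets \emph{exactly} once. For the converse direction, it is enough to know that every transversal is met \emph{at least} once, because layers are so large that the budget cannot pay for an extra one. Hence we never have to enforce ``exactly one''. This is the constraint that \cite{GM} realizes for finite $\rho$ and has to circumvent for cofinite $\rho$.

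An unselected vertex adjacent to a transversal and to $\min\rho-1$ selected vertices accepts one hit and rejects zero hits, whatever $\rho$ is. If we take more twins of this vertex than the two budgets together, then one of them is unselected and satisfied. This replaces all accounting of penalties and of tradeoffs between size and violations.

\paragraph{What is inherited.}
From~\cite{GM} we take the overflow states and their complements, the clique that fixes the status of auxiliary vertices, and the use of monotone constraints under a tight budget. State vertices, and weight restrictions that turn inequalities into equalities, come from~\cite{FockeII,GM}. Grouping variables is from~\cite{LMS}, and passing through a problem with side constraints follows~\cite{CM}. Guard vertices are a standard tool in domination reductions~\cite{LMS}. Close to our use of them, Liu and Meng~\cite{LM} combine guards, a tight budget, and a few forced vertices in rank-width lower bounds for nonpartial problems with cofinite $\rho$.

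\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. For a statement $Q$, the number $\mathbf 1[Q]$ is $1$ if $Q$ holds and $0$ otherwise. Constants may depend on $\sigma$, $\rho$, and $\eps$.

\subsection{Treewidth and Pathwidth}
We follow~\cite[Chapter~7]{Book} and use two facts from there. First, every clique lies in a bag of every tree decomposition. Second, a tree decomposition can be made \emph{nice} in polynomial time without increasing its width. This means that it is rooted, the root and the leaves have empty bags, and every inner node introduces a vertex, forgets a vertex, or joins two children whose bags equal its own.

\subsection{States}
The letter $\tau$ stands for one of the two symbols $\sigma,\rho$ and also for the corresponding set. By definition $s_\tau\in\tau$, and
\begin{equation}\label{eq:tail}
\text{for all $c\ge\spar\tau$:}\qquad c\notin\tau\iff\tau\text{ is finite.}
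\end{equation}

\begin{definition}[States and Complements~\cite{GM}]
The set $\Ap$ consists of the $\spar\sigma+\spar\rho+2$ \emph{states} $\tau_c$ with symbol $\tau\in\{\sigma,\rho\}$ and index $0\le c\le\spar\tau$. If $c>s_\tau$, then $\tau_c$ is an \emph{overflow state} and its \emph{complement} is $\overline{\tau_c}=\tau_c$. Otherwise $\overline{\tau_c}=\tau_{s_\tau-c}$.
\end{definition}

A finite set has one overflow state, and a cofinite set has none.

\section{The Algorithm}\label{sec:algorithm}

\begin{proof}[Proof of Main Theorem~\ref{thm:algorithm}]
We count the sets for each pair $(k,\ell)$, computing in the ring $\mathbb Q[x,y,z,z^{-1}]$.

\emph{The weights.}
Fix $\tau$ and write $s=\spar\tau$. Let $f_\tau(c)=y^{\mathbf 1[c\notin\tau]}$, which by~\eqref{eq:tail} is constant for $c\ge s$. Put $\lambda_{\tau,0}=f_\tau(s)$, and let $\lambda_{\tau,1},\dots,\lambda_{\tau,s}\in z^{1-s}\mathbb Q[y,z]$ solve the Vandermonde system
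\[
\sum_{j=1}^{s}\lambda_{\tau,j}\,j^c=z^{-c}\bigl(f_\tau(c)-f_\tau(s)\bigr)\qquad(0\le c<s).
\]
With $\theta_0=1$ and $\theta_j=jz$ for $j\ge1$, define
\[
F_\tau(c)=\sum_{j=0}^s\lambda_{\tau,j}\,\theta_j^{\,c}=f_\tau(s)+z^c\sum_{j=1}^s\lambda_{\tau,j}\,j^c .
\]
For $c<s$ this equals $f_\tau(c)$. For $c\ge s$ the first term is $f_\tau(c)$ and the second lies in $z\,\mathbb Q[y,z]$. So $F_\tau(c)$ is always a polynomial whose value at $z=0$ is $f_\tau(c)$.

Given $S\subseteq V(G)$, let $\tau(v)=\sigma$ for $v\in S$ and $\tau(v)=\rho$ otherwise. The number of sets of size $k$ that violate exactly $\ell$ vertices is then the coefficient of $x^ky^\ell z^0$ in
\[
Z=\sum_{S\subseteq V(G)}x^{|S|}\prod_{v\in V(G)}F_{\tau(v)}\bigl(|N(v)\cap S|\bigr).
\]
Expanding the product amounts to picking an index $j(v)$ for every vertex. Hence
\[
Z=\sum\ \prod_{v\in V(G)}x^{\mathbf 1[\tau(v)=\sigma]}\lambda_{\tau(v),j(v)}\prod_{uv\in E(G)}\theta_{j(u)}^{\mathbf 1[\tau(v)=\sigma]}\,\theta_{j(v)}^{\mathbf 1[\tau(u)=\sigma]},
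\]
where the sum is over all maps $v\mapsto\tau(v)_{j(v)}$ from $V(G)$ to $\Ap$.

\emph{The algorithm.}
Each factor depends only on the state of one vertex or the states of the two ends of an edge, so ordinary variable elimination computes $Z$. Each node of a nice tree decomposition gets a table indexed by the maps from its bag to $\Ap$. A leaf stores $1$. An introduce node copies the entries of its child for every state of the new vertex. A join node multiplies the two tables entrywise. A node forgetting $v$ multiplies each entry by the factors of $v$ and of the edges from $v$ to the rest of the bag, and then sums over the state of $v$. By induction, an entry is the sum, over the states of all forgotten vertices, of the product of all factors involving a forgotten vertex. The root therefore stores $Z$.

\emph{Running time.}
We perform $|\Ap|^{\tw}\cdot|G|^{O(1)}$ ring operations. Every value computed is a sum of at most $|\Ap|^{|V(G)|}$ products, each of at most $|V(G)|+|E(G)|$ factors from a fixed finite set. It thus has polynomially many terms, with coefficients of polynomial bit length.
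\end{proof}

\section{The Intermediate Lower Bound}\label{sec:intermediate}

We first translate a formula into a graph with side constraints.

\begin{definition}[Tests]
A \emph{test} in a graph is a nonempty family of pairwise disjoint nonempty vertex sets, its \emph{options}. A set $S$ \emph{passes} the test if it contains one of the options. It passes \emph{cleanly} if it is also disjoint from the other options. A set passes a collection $\T$ of tests (cleanly) if it passes each of them (cleanly). In a path decomposition of a graph with tests, we require that the vertices of each test lie together in some bag.
\end{definition}

\begin{definition}[Encodings]
Let $H$ be a graph with tests $\T$, and let $0\le k,\ell\le|V(H)|$. The tuple $(H,\T,k,\ell)$ \emph{encodes} a formula $\varphi$ if the following hold.
\begin{itemize}
\item[(E1)] Every set that passes $\T$ has size at least $k$.
\item[(E2)] If $\varphi$ is satisfiable, then some set of size $k$ passes $\T$ cleanly and violates at most $\ell$ vertices.
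\item[(E3)] If some set of size $k$ passes $\T$ and violates at most $\ell$ vertices, then $\varphi$ is satisfiable.
\end{itemize}
\end{definition}

\subsection{The Codewords}\label{sec:code}

Fix $0<\eps<1$ and an alphabet $\Sigma\subseteq\Ap$ of size $B\ge2$. For the partial problem, $\Sigma$ will be all of $\Ap$. For a multiple $g$ of $2B$, let $A\subseteq\Sigma^g$ be the set of words in which every letter of $\Sigma$ occurs $g/B$ times. Sorting $\Sigma^g$ by letter frequencies gives at most $(g+1)^B$ parts, and $A$ is a largest part. So $|A|\ge B^g/(g+1)^B$. Fix $g$ so large that $|A|>2(B-\eps)^g$, and put $q=\lfloor\log_2|A|\rfloor\ge1$. Then
\begin{equation}\label{eq:rate}
(B-\eps)^g<2^q\le|A|.
\end{equation}
All words of $A$ have the same number $\kappa$ of states with symbol $\sigma$, and the same number $\omega$ of overflow states.

\begin{lemma}\label{lem:code}
Let $\alpha,\beta\in A$ have the same symbol at every position. Call position $t$ \emph{bad} if $\alpha_t=\tau_c$ and $\overline{\beta_t}=\tau_{c'}$ with $c+c'\notin\tau$. There are at least $\omega$ bad positions, with equality if and only if $\alpha=\beta$.
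\end{lemma}
\begin{proof}
Every position where $\alpha$ or $\beta$ has an overflow state is bad, which gives the inequality. If $\alpha=\beta$, then $c+c'=s_\tau\in\tau$ at all other positions, so equality holds.

Conversely, suppose that exactly $\omega$ positions are bad. These are then the overflow positions of both words, and the words agree there. Fix $\tau$ and consider the other positions with symbol $\tau$. If $\alpha_t=\tau_a$ and $\beta_t=\tau_b$ at such a position, then $a+s_\tau-b\in\tau$. So $a\le b$ at all of them if $\tau$ is finite, and $a\ge b$ at all of them if $\tau$ is simple cofinite. Since $\beta$ is a rearrangement of $\alpha$, the indices $a$ have the same sum as the indices $b$. Hence $a=b$ throughout.
\end{proof}

\subsection{Choices and Wires}

Let $\varphi$ be a $3$-CNF formula without empty clauses, given with a path decomposition of its primal graph of width $\pw$. For each clause pick a bag containing its variables. Number the clauses $1,\dots,n$ so that the picked bags $X_1,\dots,X_n$, which may repeat, are in path order. Every variable then lies in consecutive sets $X_i$.

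Partition the variables of these bags into $w=\lceil(\pw+1)/q\rceil$ \emph{classes} so that every $X_i$ has at most $q$ variables of each class. To do so, scan $X_1,\dots,X_n$ and put each new variable into a class that so far has fewer than $q$ members in the current bag. Such a class exists because $|X_i|\le wq$.

A clause \emph{touches} the at most three classes containing its variables. A \emph{choice} of clause $i$ is a truth assignment that satisfies the clause and is defined on all variables of $X_i$ in the classes it touches. Let $D_i$ be the set of these choices, so $1\le|D_i|\le2^{3q}$. We regard the sets $D_i$ as pairwise disjoint.

Whenever $i<j$ are consecutive among the clauses touching a class $P$, we create a \emph{wire} $e$ from $i$ to $j$. It \emph{carries} the set $Z_e=P\cap X_i\cap X_j$ of at most $q$ variables. Let $W$ be the set of wires. At most three wires start at each clause, and at most three end there. A tuple $\dd=(d_1,\dots,d_n)\in D_1\times\dots\times D_n$ is \emph{consistent} if, for every wire $e$, the choices at its two ends agree on $Z_e$.

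\begin{lemma}\label{lem:wires}
The formula $\varphi$ is satisfiable if and only if there is a consistent tuple.
\end{lemma}
\begin{proof}
The restrictions of a satisfying assignment form a consistent tuple. Conversely, let $\dd$ be consistent, and let a variable of class $P$ occur in clauses $i<j$. It lies in $X_i,\dots,X_j$, so every wire of $P$ between $i$ and $j$ carries it. Thus $d_i$ and $d_j$ give it the same value. These common values satisfy every clause.
\end{proof}

\subsection{The Skeleton}\label{sec:skeleton}

Put $h=\max(\spar\sigma,\spar\rho)$ and fix an integer constant $L>\max(3g,h)$. The \emph{skeleton} is the following graph with tests.

\paragraph{The graph.}
For every choice $d$ of every clause, create a \emph{layer} $Y_d$ of $L$ vertices. For every wire $e$, create $g$ \emph{state vertices} $u_{e,1},\dots,u_{e,g}$. By~\eqref{eq:rate}, we can fix an injection $\gamma_e$ from the assignments of $Z_e$ into $A$. For a choice $d$ at either end of $e$, write $\gamma_e(d)$ for the codeword of its restriction to $Z_e$.

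Let $e$ go from $i$ to $j$. A choice $d\in D_i$ \emph{prescribes} the state $\gamma_e(d)_t$ to $u_{e,t}$, and a choice $d\in D_j$ prescribes the complement $\overline{\gamma_e(d)_t}$. Whenever $d$ prescribes $\tau_c$ to $u$, join $u$ to any $c$ vertices of $Y_d$, and say that $d$ \emph{selects} $u$ if $\tau$ is the symbol $\sigma$. There are no other edges.

\paragraph{The tests.}
The collection $\T_0$ contains, for every clause $i$,
\begin{itemize}
\item[(T1)] the test whose options are the layers $Y_d$ with $d\in D_i$, and
\item[(T2)] for every state vertex $u$ on a wire starting or ending at $i$, the test whose options are $\{u\}$ and the layers $Y_d$ of those $d\in D_i$ that do not select $u$.
\end{itemize}
Each test has $O(1)$ vertices.

\paragraph{The path decomposition.}
Let bag $i$ consist of the layers of clause $i$ and the state vertices of all wires from $i'$ to $j'$ with $i'\le i\le j'$. These bags cover all edges and tests, and each vertex lies in consecutive bags. A class contributes at most two wires to bag $i$ if clause $i$ touches it, and at most one otherwise. So the bag size is at most
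\begin{equation}\label{eq:width}
g(w+3)+2^{3q}L\le(g/q)\cdot\pw+O(1).
\end{equation}

\paragraph{Properties of the construction.}
Put $k_0=nL+\kappa|W|$. Call a tuple $\dd$ \emph{compatible} if, on every wire, the choices at the two ends select the same state vertices. Consistent tuples are compatible, because complementing preserves symbols. For compatible $\dd$, let $S(\dd)$ consist of the layers $Y_{d_1},\dots,Y_{d_n}$ and the state vertices selected by $d_1,\dots,d_n$.

\begin{lemma}\label{lem:skeleton}
The skeleton has the following properties.
\begin{itemize}
\item[(a)] For compatible $\dd$, the set $S(\dd)$ has size $k_0$ and passes $\T_0$ cleanly.
\item[(b)] Every set $S$ that passes $\T_0$ has size at least $k_0$. If $|S|=k_0$, then $S=S(\dd)$ for a compatible $\dd$.
\item[(c)] For compatible $\dd$, the set $S(\dd)$ violates at least $\omega|W|$ state vertices, with equality if and only if $\dd$ is consistent.
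\end{itemize}
\end{lemma}
\begin{proof}
(a) The set consists of $n$ layers and $\kappa$ vertices of each wire. It contains $Y_{d_i}$ and avoids the other layers of clause $i$, which settles (T1). In (T2), it contains $u$ exactly when $d_i$ selects $u$, that is, exactly when $Y_{d_i}$ is not an option.

(b) By (T1), we can pick $d_i\in D_i$ with $Y_{d_i}\subseteq S$ for every $i$. Call clause $i$ \emph{ambiguous} if $S$ contains a second one of its layers, and let $a$ be the number of ambiguous clauses. If $i$ is not ambiguous, then by (T2) the set $S$ contains every state vertex that $d_i$ selects. At most $3a$ wires start at ambiguous clauses, and every other wire has at least $\kappa$ vertices in $S$. Hence
\[
|S|\ge(n+a)L+\kappa(|W|-3a)=k_0+a(L-3\kappa).
\]
As $L>3g\ge3\kappa$, we get $|S|\ge k_0$. If $|S|=k_0$, then $a=0$, and $S$ consists of the layers $Y_{d_i}$ and exactly $\kappa$ vertices of each wire. Each end of a wire selects $\kappa$ of its vertices, all of which are in $S$. So both ends select the same ones, and $S=S(\dd)$.

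(c) Let $e$ go from $i$ to $j$, and put $\alpha=\gamma_e(d_i)$ and $\beta=\gamma_e(d_j)$. By compatibility, these words have the same symbol at every position. If $\alpha_t=\tau_c$ and $\overline{\beta_t}=\tau_{c'}$, then $u_{e,t}$ has $c+c'$ neighbors in $S(\dd)$. It is therefore violated exactly when $t$ is bad. By Lemma~\ref{lem:code}, at least $\omega$ vertices of $e$ are violated, with equality exactly when $\alpha=\beta$, that is, when $d_i$ and $d_j$ agree on $Z_e$. Now sum over all wires.
\end{proof}

\subsection{The Encoding for the Partial Problem}

It remains to control how many layer vertices are violated.

\begin{lemma}\label{lem:partial}
Let $\Sigma=\Ap$. In polynomial time one can compute an encoding of $\varphi$ with tests of size $O(1)$, and a path decomposition of it of width at most $(g/q)\cdot\pw+O(1)$.
\end{lemma}
\begin{proof}
Add to the skeleton a clique $K$ on $h+1$ vertices, join it to all layer vertices, and add the test whose only option is $K$. Put $K$ into every bag; the width bound follows from~\eqref{eq:width}. Let $k=k_0+|K|$. By Lemma~\ref{lem:skeleton}(a,b), property (E1) holds, the passing sets of size $k$ are exactly the sets $K\cup S(\dd)$ with $\dd$ compatible, and all of these pass cleanly.

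Under such a set, every vertex of $K$ or of a layer has at least $h$ selected neighbors. By~\eqref{eq:tail}, the number of violated vertices among these is
\[
\ell_0=\mathbf 1[\sigma\text{ is finite}]\cdot(|K|+nL)+\mathbf 1[\rho\text{ is finite}]\cdot L\sum_{i=1}^n(|D_i|-1),
\]
which does not depend on $\dd$. Put $\ell=\ell_0+\omega|W|$. The state vertices have no neighbors in $K$. So by Lemma~\ref{lem:skeleton}(c), the set $K\cup S(\dd)$ violates at most $\ell$ vertices exactly when $\dd$ is consistent. Lemma~\ref{lem:wires} now gives (E2) and (E3).
\end{proof}

\section{Replacing Tests with Gadgets}\label{sec:gadgets}

From now on $0\notin\rho$, and $r=\min\rho\ge1$.

\subsection{Guards}

\begin{lemma}\label{lem:guards}
Let $(H,\T,k,\ell)$ be an encoding of $\varphi$ with tests of size $O(1)$, given with a path decomposition. In polynomial time one can compute a graph $G$, an integer $k'$, and a path decomposition of $G$ whose width is larger by $O(1)$, such that $(G,k',\ell)$ is a yes-instance of \ParDS{} if and only if $\varphi$ is satisfiable.
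\end{lemma}
\begin{proof}
Add to $H$ an array $F$ of new vertices with $r$ rows and $\min\sigma+1$ columns, and make each row a clique. Fix $F_0\subseteq F$ with $|F_0|=r-1$, and put $k'=k+|F|$. To \emph{guard} a set $X$ means to add $k'+\ell+1$ new vertices, its \emph{guards}, each with neighborhood exactly $X$. A \emph{transversal} of a test consists of one vertex from each option. We obtain $G$ by guarding
\begin{itemize}
\item every column of $F$, and
\item the set $F_0\cup R$ for every transversal $R$ of every test.
\end{itemize}
Each test has $O(1)$ transversals, so this takes polynomial time. For the decomposition, put $F$ into all bags. Every guarded set now lies in one of these bags. For each of its guards, insert next to that bag a copy that also contains the guard. The width grows by at most $|F|+1$.

Suppose that $\varphi$ is satisfiable. Take $S$ from (E2) and select $S\cup F$, a set of size $k'$. Since $S$ passes cleanly, it meets every transversal exactly once. So every guard has exactly $r$ selected neighbors and is satisfied. Every vertex of $F$ has $\min\sigma$ selected neighbors and is satisfied. No vertex of $H$ gains a selected neighbor. Thus at most $\ell$ vertices are violated.

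Conversely, let $S'$ have size at most $k'$ and violate at most $\ell$ vertices of $G$. Every guarded set $X$ has a guard that is neither selected nor violated, so $|S'\cap X|\ge r$. For the columns, this gives $F\subseteq S'$. For the sets $F_0\cup R$, it shows that $S=S'\cap V(H)$ meets every transversal. Hence $S$ passes every test: otherwise we could pick an unselected vertex from each option and obtain a transversal that $S$ misses. By (E1) we have $|S|\ge k$. The budget now forces $|S|=k$ and $S'=S\cup F$. So no guard is selected, and $S$ violates in $H$ only vertices that $S'$ violates in $G$. By (E3), $\varphi$ is satisfiable.
\end{proof}

\subsection{Finishing the Lower Bound Proof}\label{sec:finish}

\begin{proof}[Proof of Main Theorem~\ref{thm:partial}]
Let $\Sigma=\Ap$, so $B=\spar\sigma+\spar\rho+2$. Suppose that \ParDS{} has an algorithm with base $B-\eps$. We may assume $\eps<1$. Fix $g$ and $q$ as in Section~\ref{sec:code}. Given $\varphi$ with a decomposition of width $\pw$, apply Lemmas~\ref{lem:partial} and~\ref{lem:guards} and run the algorithm. This decides $\varphi$ in time
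\[
(B-\eps)^{(g/q)\cdot\pw+O(1)}\cdot|\varphi|^{O(1)}.
\]
By~\eqref{eq:rate}, the constant $(B-\eps)^{g/q}$ is smaller than $2$, so the PWSETH fails.
\end{proof}

\section{The Nonpartial Problem}\label{sec:nonpartial}

Lemma~\ref{lem:guards} does not change $\ell$, so Main Theorem~\ref{thm:nonpartial} only requires an encoding with $\ell=0$. We keep the skeleton, and instead of adding $K$ we add edges that satisfy all layer vertices. This takes the place of the managers of~\cite{FockeII,GM}. The symmetry condition below comes from counting the edges between two solutions in two ways, which is the idea behind the algorithm of Focke et al.~\cite{FockeI}.

\subsection{The Encoding for the Nonpartial Problem}

We use no overflow states, so $\omega=0$. Following~\cite{FockeII}, in the three cases of the definition of $b_{\sigma,\rho}$ we let $\Sigma$ consist of, respectively,
\begin{enumerate}
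\item all non-overflow states,
\item all non-overflow states with even index,
\item the states $\tau_0,\dots,\tau_{s_\tau}$ for one symbol $\tau$ with $s_\tau=\max(s_\sigma,s_\rho)$.
\end{enumerate}
In each case $B=b_{\sigma,\rho}$, and $B\ge2$ because $s_\rho\ge1$.

\begin{lemma}\label{lem:nonpartial}
For this alphabet, the conclusion of Lemma~\ref{lem:partial} holds with $\ell=0$.
\end{lemma}
\begin{proof}
Fix $p\in\sigma$, with $p>0$ unless $\sigma=\{0\}$. We treat each clause $i$ separately and write $D=D_i$. A \emph{terminal} is a vertex $v$ with a set $T_v\subseteq D$ of choices that \emph{select} it and a \emph{demand} $c_v(d)\in\mathbb Z_{\ge0}$ for each $d\in D$. Initially, the terminals are the at most $6g$ state vertices on wires starting or ending at $i$. For these, selection is as in Section~\ref{sec:skeleton}, and $c_v(d)$ is the index of the state that $d$ prescribes. Define
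\[
M(d,d')=\sum_{v:\ d\in T_v}c_v(d')\qquad(d,d'\in D).
\]

\begin{claim}\label{cl:symmetric}
By adding $O(1)$ new terminals, called \emph{dummies}, we can make $M$ symmetric with even diagonal. Every dummy $v$ has $c_v(d)\in\sigma$ for $d\in T_v$ and $c_v(d)\in\rho$ for $d\notin T_v$. The dummies come in pairs $v,v'$ with $T_{v'}=D\setminus T_v$.
\end{claim}
\begin{proof}[Proof of the claim]
Initially $M(d,d)$ is even, since every letter occurs an even number of times in a codeword. Also $M(d,d')-M(d',d)\in\mu\mathbb Z$. This is trivial in case~1. In case~2 all demands are even. In case~3 the matrix $M$ is constant: either no choice selects any terminal, or every choice selects all of them and the sum of the demands does not depend on $d'$.

A \emph{batch} has two dummies $v$ with $T_v=T$ for every $T\subseteq D$, with demand $p$ on $T$ and $r$ outside $T$. These can be paired as required. A batch adds the same amount to all off-diagonal entries of $M$ and an even amount to the diagonal entries. When adding a batch we may alter one demand, with the following additional effect, where $d\ne d'$.
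\begin{center}
\begin{tabular}{c|c|l}
$T_v$ & new demand & effect on $M$\\ \hline
$\{d\}$ & $c_v(d')=x\in\rho$ & adds $x-r$ to $M(d,d')$\\
$\{d,d'\}$ & $c_v(d')=x\in\sigma$ & adds $x-p$ to $M(d,d')$ and to $M(d',d')$\\
$\{d\}$ & $c_v(d)=x\in\sigma$ & adds $x-p$ to $M(d,d)$
\end{tabular}
\end{center}
Fix an expression of $\mu$ as an integer combination of numbers $x-r$ with $x\in\rho$ and $x-p$ with $x\in\sigma$. The first two rows then let us change $M(d,d')-M(d',d)$ by $\pm\mu$, where negative coefficients are obtained by exchanging $d$ and $d'$. This does not affect the differences for other pairs, so we can make $M$ symmetric. If a diagonal entry has become odd, then $x-p$ is odd for some $x\in\sigma$, and the third row repairs the entry. As $|D|$ and the initial entries of $M$ are $O(1)$, we use $O(1)$ batches.
\end{proof}

\emph{The graph.}
The dummies do not depend on $L$. So we may take the constant $L$ to be a multiple of $r(p+1)$ with $L\ge r(p+1)\sum_vc_v(d)$ for every choice $d$ of every clause. Join each terminal $v$ to $c_v(d)$ vertices of $Y_d$ for every $d\in D$, in such a way that no layer vertex is adjacent to two terminals. For the state vertices, these are the edges of the skeleton.

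Let $Q(d,d')$ be the set of vertices of $Y_{d'}$ adjacent to a terminal that $d$ selects. Then $|Q(d,d')|=M(d,d')\le L/(r(p+1))$. We add the following edges.
\begin{itemize}
\item For each pair of distinct $d,d'\in D$, take a perfect matching between $Q(d',d)\subseteq Y_d$ and $Q(d,d')\subseteq Y_{d'}$, which exists because $M$ is symmetric. Place $L/r$ disjoint copies of $K_{r,r}$ between $Y_d$ and $Y_{d'}$, with each matching edge in a copy of its own. Then delete the matching edges.
\item For each $d\in D$, if $p>0$, take a perfect matching on $Q(d,d)$, which exists because $M(d,d)$ is even. Place $L/(p+1)$ disjoint copies of $K_{p+1}$ on $Y_d$, with each matching edge in a copy of its own. Then delete the matching edges. If $p=0$, add nothing. In that case $\sigma=\{0\}$, so $c_v(d)=0$ whenever $d\in T_v$, and $Q(d,d)$ is empty.
\end{itemize}

Suppose that, among the layers and terminals of the clause, exactly $Y_d$ and the terminals $v$ with $d\in T_v$ are selected. Let $y\in Y_{d'}$ with $d'\neq d$. If $y\in Q(d,d')$, then $y$ has $r-1$ neighbors in $Y_d$ and one selected terminal neighbor. Otherwise it has $r$ neighbors in $Y_d$ and no selected terminal neighbor. Either way it is satisfied. Likewise, every vertex of $Y_d$ has exactly $p$ selected neighbors. A dummy $v$ has $c_v(d)$ selected neighbors and is satisfied by Claim~\ref{cl:symmetric}. So all layer vertices and dummies of the clause are satisfied.

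\emph{The tests and the budget.}
Add to $\T_0$ a test with options $\{v\},\{v'\}$ for each pair of dummies, and let $k$ be $k_0$ plus the number of pairs over all clauses. Put the dummies of clause $i$ into bag $i$; the bound $(g/q)\cdot\pw+O(1)$ from~\eqref{eq:width} persists. The neighborhoods of the state vertices are those of the skeleton, so Lemma~\ref{lem:skeleton}(c) still applies.

A passing set contains a dummy from each pair. Hence Lemma~\ref{lem:skeleton}(b) gives (E1), and shows that a passing set of size $k$ meets the skeleton in $S(\dd)$ for a compatible $\dd$. If no vertex is violated, then $\dd$ is consistent by Lemma~\ref{lem:skeleton}(c), and Lemma~\ref{lem:wires} gives (E3).

For (E2), take a consistent $\dd$ and add to $S(\dd)$ the dummies selected by $d_1,\dots,d_n$. This adds exactly one dummy of each pair, so by Lemma~\ref{lem:skeleton}(a) the set has size $k$ and passes all tests cleanly. It satisfies the state vertices by Lemma~\ref{lem:skeleton}(c), as $\omega=0$, and all other vertices by the argument above.
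\end{proof}

\subsection{Finishing the Lower Bound Proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:nonpartial}]
We may assume $\eps<1$. Lemmas~\ref{lem:nonpartial} and~\ref{lem:guards} turn $\varphi$ into an equivalent instance of \ParDS{} with $\ell=0$, that is, an instance of \MinDS{}, with a path decomposition of width at most $(g/q)\cdot\pw+O(1)$. Since $B=b_{\sigma,\rho}$, the calculation in Section~\ref{sec:finish} shows that an algorithm with base $b_{\sigma,\rho}-\eps$ refutes the PWSETH.
\end{proof}

\end{document}
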